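\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{One-factorisations with short two-coloured cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Any two factors in a one-factorisation of a graph form a disjoint union of cycles. H\"aggkvist asked how short these cycles can be made. We show that every complete bipartite graph $K_{n,n}$ and every complete graph $K_{2n}$ has a one-factorisation in which they all have length at most $36$. The previous bounds were $182$ and $1720$ respectively. H\"aggkvist's conjecture that length $6$ suffices for all large $K_{n,n}$ remains open; we verify it for two families of orders.
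\end{abstract}

\section{Introduction}

 Let $G$ be a regular graph. A one-factorisation of $G$ is a colouring of its edges in which every colour class is a perfect matching. The edges of any two colours then form a disjoint union of even cycles, called the two-coloured cycles. If $G$ has a one-factorisation, we write $L(G)$ for the least integer $L\geq 0$ such that one of its one-factorisations has no two-coloured cycle longer than $L$.

 The simplest examples come from groups. Take two copies of a group of order $n$ as the two sides of $K_{n,n}$ and give the edge from $c$ to $rc$ the colour $r$. The length of a cycle with colours $r$ and $r'$ is twice the order of $r^{-1}r'$. Hence $L(K_{n,n})\leq 4$ if $n$ is a power of $2$ and $L(K_{n,n})\leq 6$ if $n$ is a power of $3$. For a prime $n$, on the other hand, all cycles obtained in this way are Hamilton cycles.

 The problem of determining $L(G)$ was posed by H\"aggkvist~\cite{haggkvist} in 1978, and the conjecture that goes by his name predicts that $L(K_{n,n})\leq 6$ for all sufficiently large $n$. We refer to the introduction of~\cite{allsop} for an account. Dukes and Ling first obtained a polylogarithmic bound in~\cite{dukes_ling1} and then constant bounds in~\cite{dukes_ling2}, including $L(K_{2n})\leq 1720$. Benson and Dukes~\cite{benson_dukes} proved that $L(K_{n,n})\leq 182$. To our knowledge these are the best bounds so far. Our aim is to lower both of them.

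 \begin{thm}\label{main_thm}
   For every $n\geq 1$ we have
   \begin{equation*}
     L(K_{n,n})\leq 36\qquad\text{and}\qquad L(K_{2n})\leq 36.
   \end{equation*}
   More precisely, each of these graphs has a one-factorisation in which, for every $s\geq 1$, the edges of any $s$ colours form a graph whose components have at most $4\cdot 3^s$ vertices.
 \end{thm}

 This falls short of H\"aggkvist's conjecture, which we neither prove nor disprove. The bipartite half of the theorem is deduced from a statement about Latin squares.

 \begin{thm}\label{quasi_thm}
   For every $n\geq 1$ there is a quasigroup of order $n$ in which, for every $s\geq 1$, any $s$ elements lie in a subquasigroup of order at most $3^s-1$.
 \end{thm}

 In particular, there is a Latin square of every order in which any row, column and symbol belong to a common subsquare of order at most $26$. The corresponding bound in~\cite{benson_dukes} is $94$.

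 Like the authors just cited, we confine the cycles to the planes of a finite geometry. We use a projective space over $\FF_3$ and let each point carry $0$, $1$ or $2$ elements, as dictated by the ternary digits of $n$. A line then has four points, three of which carry the same number of elements. This is enough to solve the problem on each line separately, and the whole construction rests on six small Latin squares and six small edge-colourings.

 In Section~\ref{lines_sec} we define the weights and treat a single line. Section~\ref{proof_sec} assembles the lines, proves the two theorems and compares the construction with the earlier ones. In Section~\ref{short_sec} we show that $L(K_{n,n})\leq 6$ when $n=3^a+3^b$, or $n=2^a-2^b$ with $b\neq 1$, and that $L(K_{n,n})\leq 10$ when $n$ has only the digits $0$ and $3$ in base $4$. The last section contains examples. The proofs do not depend on any result from the literature.

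\subsection*{Notations}

 A quasigroup is a finite set $X$ with an operation $\circ$ whose table is a Latin square; we allow $X$ to be empty. Every subset closed under $\circ$ is a subquasigroup. A quasigroup of order $n$ defines a one-factorisation of $K_{n,n}$ through the following dictionary.
 \begin{center}
   \begin{tabular}{ll}
     Quasigroup & One-factorisation of $K_{n,n}$\\
     \hline\\[-2ex]
     Columns and symbols & The two sides\\
     Row $r$, or the permutation $\sigma_r\colon c\mapsto r\circ c$ & The edges of colour $r$\\
     Cycle of length $m$ of $\sigma_{r'}^{-1}\sigma_r$, where $r\neq r'$ & Two-coloured cycle of length $2m$
   \end{tabular}
 \end{center}
 The cycles of the permutations $\sigma_{r'}^{-1}\sigma_r$ are called row cycles. We write $\FF_4=\{0,1,\omega,\omega^2\}$.


\section{Weighted lines over $\FF_3$}\label{lines_sec}

\subsection{Levels and weights}

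 Let $N\geq 0$ be an integer with ternary expansion $N=\sum_{j=0}^k d_j3^j$, where $d_j\in\{0,1,2\}$. Let $\PP$ be the set of points of the projective space $\PP^k(\FF_3)$.

 \begin{defi}
   The \emph{level} of a point $P=(x_0:\dots:x_k)$ is the largest $j$ such that $x_j\neq 0$. Its \emph{weight} with respect to $N$ is the digit $d(P)=d_j$.
 \end{defi}

 \begin{lem}\label{weight_lem}
   The weights of all points of $\PP$ add up to $N$. The four points on any line have weights $a,a,a,b$ for some $a,b\in\{0,1,2\}$.
 \end{lem}

 \begin{proof}
   There are $3^j$ points of level $j$, which gives the first claim. Let $j$ be the highest level that occurs on a given line. The linear form $x_j$ does not vanish identically on the line, so it vanishes at exactly one of its points. The other three have level $j$.
 \end{proof}

\subsection{Latin squares on a line}

 The squares in the next lemma are small cases of Heinrich's work~\cite{heinrich} on disjoint subquasigroups. We construct them by the method of Wilson~\cite{wilson}.

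 \begin{lem}\label{latin_lem}
   Let $a,b\in\{0,1,2\}$ and let $G_0$, $G_1$, $G_2$, $G_\infty$ be disjoint quasigroups of orders $a,a,a,b$. Then their operations extend to a quasigroup operation on their union.
 \end{lem}

 \begin{proof}
   We may assume that $a\geq 1$. A subsquare of a Latin square can be replaced by any other Latin square on the same symbols. So it is enough to find some quasigroup on the union in which each of the four sets is closed.

   Let $D$ be the set of non-zero elements of $\ZZ/(a+1)\ZZ$ and identify $G_u$ with $D\times\{u\}$ for $u\in\FF_3$. Choose a subset $H$ of $\FF_3\setminus\{0\}$ with $b$ elements and write $G_\infty=\{\infty_z\mid z\in H\}$. For each pair $(u,z)\in\FF_3^2$ we fill some cells as follows.
   \begin{itemize}
     \item If $z\notin H$, take any Latin square with rows $G_u$, columns $G_{u+z}$ and symbols $G_{u-z}$.
     \item If $z\in H$, adjoin $\infty_z$ to each of these three copies of $D$, where it plays the role of $0$. Take the addition table of $\ZZ/(a+1)\ZZ$ and leave out the entry $0+0=0$.
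   \end{itemize}
   Finally, put any Latin square on $G_\infty$.

   We must check that any two of a row, a column and a symbol occur together in exactly one entry. If both lie outside $G_\infty$, this holds because any two of $u$, $u+z$ and $u-z$ determine a unique pair $(u,z)$. If one is $\infty_z$ and the other lies outside $G_\infty$, it holds because $z$ and any one of $u$, $u+z$ and $u-z$ determine a unique $u$. If both lie in $G_\infty$, they occur together only in the last square. Since $0\notin H$, each $G_u$ is closed, and so is $G_\infty$.
 \end{proof}

\subsection{Frames on a line}

 For complete graphs the role of these squares is taken by the following standard objects of design theory.

 \begin{defi}
   A \emph{frame} on four disjoint sets is a colouring of all edges that join two different sets, with the elements of the four sets as colours, such that the edges of any colour $c$ form a perfect matching of the union of the three sets not containing $c$.
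 \end{defi}

 \begin{lem}\label{frame_lem}
   Let $a,b\in\{0,1,2\}$. There is a frame on any four disjoint sets $G_0$, $G_1$, $G_2$, $G_\infty$ of sizes $2a,2a,2a,2b$.
 \end{lem}

 \begin{proof}
   If $a=0$ there is nothing to colour. If $b=0$, then for each $u\in\FF_3$ we take a one-factorisation of the complete bipartite graph between $G_{u+1}$ and $G_{u-1}$ with the colours in $G_u$.

   Suppose now that $a,b\geq 1$. Let $D$ be the field with $2a$ elements. We choose a subset $\Delta\subset D$ with $b$ elements and two permutations $f$ and $g$ of $D$ such that
   \begin{equation}\label{fg_eq}
     g(\delta)=f(\delta)+\delta\qquad\text{for all }\delta\notin\Delta.
   \end{equation}
   If $D=\FF_4$, we take $0\notin\Delta$ and set $f(\delta)=\omega\delta$ and $g(\delta)=\omega^2\delta$. If $D=\FF_2$, we take $1\in\Delta$ and let $f$ and $g$ be the identity.

   Write $G_u=D\times\{u\}$ and $G_\infty=\{\infty_\delta^+,\infty_\delta^-\mid\delta\in\Delta\}$. Given a colour $(i,u)$, put
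   \begin{equation*}
     v_\delta^+=\bigl(i+f(\delta),\,u+1\bigr)\qquad\text{and}\qquad v_\delta^-=\bigl(i+g(\delta),\,u-1\bigr)
   \end{equation*}
   for $\delta\in D$. We give this colour to the edge $v_\delta^+v_\delta^-$ if $\delta\notin\Delta$, and to the two edges $v_\delta^+\infty_\delta^+$ and $v_\delta^-\infty_\delta^-$ if $\delta\in\Delta$. As $f$ and $g$ are permutations, these edges form a perfect matching of $G_{u+1}\cup G_{u-1}\cup G_\infty$.

   Fix $\delta$ and let $(i,u)$ vary. Then each of $v_\delta^+$ and $v_\delta^-$ runs once through $D\times\FF_3$. Hence every edge with an end in $G_\infty$ is coloured exactly once. Each of the other edges can be written uniquely as $\{v,\,v+(\delta,1)\}$ with $v\in D\times\FF_3$ and $\delta\in D$. By~\eqref{fg_eq} it is coloured exactly once if $\delta\notin\Delta$, and it is still uncoloured if $\delta\in\Delta$.

   It remains to split the uncoloured edges into $2b$ perfect matchings of $D\times\FF_3$, one for each colour in $G_\infty$. If $\delta\neq 0$, then $(\delta,1)$ has order $6$. The edges belonging to $\delta$ therefore form disjoint hexagons covering $D\times\FF_3$, and they split into two perfect matchings. The only case with $0\in\Delta$ is $(a,b)=(1,2)$. There the uncoloured graph is $K_6$ with a perfect matching removed, and we use the other four factors in a one-factorisation of $K_6$ containing that matching.
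 \end{proof}


\section{Assembling the lines}\label{proof_sec}

 In both constructions we attach pairwise disjoint sets $X_P$ to the points of $\PP$, and we say that the elements of $X_P$ lie over $P$. For $S\subset\PP$ we write $X_S=\bigcup_{P\in S}X_P$, and we put $X=X_{\PP}$. A subspace $\Pi$ of $\PP$ has rank $m$ if it comes from a vector space of dimension $m$. It then has $(3^m-1)/2$ points, and for any point $Q\notin\Pi$ the span $\langle\Pi,Q\rangle$ has exactly $3^m$ points outside $\Pi$.

\subsection{Proof of Theorem~\ref{quasi_thm}}\label{quasi_subsec}

 Take the weights with respect to $n$. For each point $P$ let $X_P$ be a quasigroup of order $d(P)$, so that $X$ has $n$ elements. By Lemmas~\ref{weight_lem} and~\ref{latin_lem}, we can choose for every line $\ell$ a quasigroup operation on $X_\ell$ which extends those on the sets $X_P$ with $P\in\ell$. Two distinct points lie on exactly one line, so together these define an operation $\circ$ on $X$.

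 Let $r\in X_P$. Left multiplication by $r$ permutes $X_P$, and it permutes $X_\ell$ for every line $\ell$ through $P$. So it permutes each $X_\ell\setminus X_P$. These sets together with $X_P$ partition $X$, and hence left multiplication by $r$ is a permutation of $X$. The same holds on the right. Thus $X$ is a quasigroup.

 By construction $X_\Pi$ is closed under $\circ$ for every subspace $\Pi$. Any $s$ elements lie over a subspace of rank at most $s$, and all weights are at most $2$. So they lie in a subquasigroup of order at most $3^s-1$.\qed

\subsection{Proof of Theorem~\ref{main_thm} for $K_{n,n}$}

 We use the quasigroup of Section~\ref{quasi_subsec}. Any $s$ rows lie over a subspace $\Pi$ of rank $m\leq s$. Each of these rows permutes $X_\Pi$ and $X_{\langle\Pi,Q\rangle}$ for every $Q\notin\Pi$, and hence also their difference. So $X$ is partitioned into sets which are stable under all $s$ rows and have at most $2\cdot 3^m$ elements each. A component of the graph formed by the $s$ colours is contained in the two copies of one of these sets, so it has at most $4\cdot 3^s$ vertices. For $s=2$ the components are the two-coloured cycles, and we obtain $L(K_{n,n})\leq 36$.\qed

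\subsection{Proof of Theorem~\ref{main_thm} for $K_{2n}$}

 Now take the weights with respect to $n-1$ and let $X_P$ be a set of $2d(P)$ elements. The $2n$ vertices are the elements of $X$ and two further vertices $\alpha$ and $\beta$. The $2n-1$ colours are the elements of $X$ and one further colour $*$.

 Give the edge $\alpha\beta$ the colour $*$. For each point $P$, extend this to a one-factorisation of the complete graph on $X_P\cup\{\alpha,\beta\}$, which is $K_2$, $K_4$ or $K_6$, with the colours $X_P\cup\{*\}$. For each line $\ell$, colour the edges between the four sets $X_P$ with $P\in\ell$ by a frame; this is possible by Lemmas~\ref{weight_lem} and~\ref{frame_lem}. Every edge has now received exactly one colour.

 The edges of colour $*$ are $\alpha\beta$ and a perfect matching of each $X_P$. The edges of a colour in $X_P$ are a perfect matching of $X_P\cup\{\alpha,\beta\}$ and a perfect matching of $X_\ell\setminus X_P$ for each line $\ell$ through $P$. So we have a one-factorisation of $K_{2n}$.

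 Consider $s$ colours. Those different from $*$ lie over a subspace $\Pi$, possibly empty, of rank $m\leq s$. Let $x$ be a vertex over a point $Q\notin\Pi$. The edge of colour $*$ at $x$ stays in $X_Q$. If a colour lies over $P\in\Pi$, the edge of this colour at $x$ ends over a point of the line $PQ$ other than $P$, and this point is not in $\Pi$. It follows that the whole component of $x$ lies over $\langle\Pi,Q\rangle\setminus\Pi$, so it has at most $4\cdot 3^m$ vertices. Every other component is contained in $X_\Pi\cup\{\alpha,\beta\}$, which has at most $2(3^m-1)+2$ elements. Taking $s=2$ gives $L(K_{2n})\leq 36$.\qed

\subsection{Complements and relation to earlier constructions}

 If no weight is equal to $2$, the same counts give a better bound.

 \begin{cor}\label{digits_cor}
   If $n$ is a sum of distinct powers of $3$, then $L(K_{n,n})\leq 18$ and $L(K_{2n+2})\leq 18$.
 \end{cor}

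 The growth in $s$ in Theorem~\ref{main_thm} has to be exponential. Indeed, take any one-factorisation and let $C$ be a set of $2^s$ vertices which is connected by edges of $s$ colours. If there are more than $\binom{2^s}{2}$ colours, one of them appears on no edge inside $C$. Its edges at $C$ lead to $2^s$ new vertices. By induction, for fixed $s$ and large $n$, some $s$ colours have a component with at least $2^s$ vertices.

 Giving weights to the points of a design and filling in its blocks is a standard technique going back to Wilson. Its use for H\"aggkvist's problem, starting from a geometry of large dimension over a small field, is due to Dukes and Ling~\cite{dukes_ling1,dukes_ling2} and to Benson and Dukes~\cite{benson_dukes}. Their constant bounds come from linear spaces in which any three points generate a bounded subspace, with an idempotent quasigroup on each block. We do not pass through a linear space on $X$, and we allow subquasigroups of order $2$. This lets us work over $\FF_3$ with the ternary digits themselves as weights, and it leaves no exceptional orders to be treated separately.


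\section{Orders with shorter cycles}\label{short_sec}

 For special orders, explicit formulae give much shorter row cycles. The first two constructions are instances of the classical prolongation of a Latin square along transversals and of its inverse.

\subsection{Sums of two powers of three}

 \begin{prop}\label{three_prop}
   If $n=3^a+3^b$ with $0\leq b\leq a$, then $L(K_{n,n})\leq 6$.
 \end{prop}

 \begin{proof}
   Let $W$ be a subspace of dimension $b$ of $V=\FF_3^a$ and let $\overline W=\{\bar w\mid w\in W\}$ be a disjoint copy of $W$. For $u,v,z\in V$ and $w,w'\in W$ we set
   \begin{gather*}
     u\circ(u+z)=\begin{cases} u-z&\text{if }z\notin W,\\ \bar z&\text{if }z\in W,\end{cases}\\
     u\circ\bar w=u-w,\qquad \bar w\circ v=v+w,\qquad \bar w\circ\overline{w'}=\overline{-w-w'}.
   \end{gather*}
   The rows and the columns $\bar w$ are clearly permutations of $V\cup\overline W$. The column $v$ contains $v+z$ for $z\notin W$, as well as $\bar w$ and $v+w$ for $w\in W$. So this is a quasigroup.

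   For two rows in $\overline W$, the permutation $\sigma_{r'}^{-1}\sigma_r$ is a translation on $V$ and on $\overline W$, so its cycles have length $3$. The permutation $\sigma_{\bar w}^{-1}\sigma_u$ exchanges $u+z$ with $u-z-w$ if $z\notin W$, and with $\overline{-z-w}$ if $z\in W$. So its cycles have length $2$.

   Finally let $\rho=\sigma_{u+\delta}^{-1}\sigma_u$ with $0\neq\delta\in V$. For $c\in V$ outside the cosets $u+W$ and $u-\delta+W$ we have $\rho(c)=c-\delta$. If $\delta\in W$, then $\rho$ is the translation by $\delta$ on $u+W$ and on $\overline W$, and all its cycles have length $3$. If $\delta\notin W$, then for each $w\in W$ it exchanges $u+w$ with $u+\delta+w$, and $u-\delta+w$ with $\bar w$. Its other cycles have length $3$.
 \end{proof}

\subsection{Differences of two powers of two}

 \begin{prop}\label{two_prop}
   If $n=2^a-2^b$ with $0\leq b<a$ and $b\neq 1$, then $L(K_{n,n})\leq 6$.
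 \end{prop}

 \begin{proof}
   Let $W$ be a subspace of dimension $b$ of $V=\FF_2^a$. There is a linear automorphism $\lambda$ of $W$ such that $1+\lambda$ is invertible: this is trivial for $b=0$, and for $b\geq 2$ we can multiply by an element of $\FF_{2^b}\setminus\FF_2$. On $X=V\setminus W$ we set
   \begin{equation*}
     r\circ c=\begin{cases} r+c&\text{if }r+c\notin W,\\ r+\lambda(r+c)&\text{if }r+c\in W.\end{cases}
   \end{equation*}
   The row $r$ permutes the coset $r+W$ and permutes the rest of $X$ by a translation. The second expression equals $c+(1+\lambda)(r+c)$, so the same is true for the columns.

   Let $r\neq r'$, and put $u=r+r'$ and $\rho=\sigma_{r'}^{-1}\sigma_r$. If $u\in W$, then $\rho$ is a translation on each coset of $W$ in $X$, so its cycles have length $2$. If $u\notin W$, then $\rho$ has the cycles
   \begin{equation*}
     r+w\ \mapsto\ u+\lambda w\ \mapsto\ r'+w\ \mapsto\ r+w
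   \end{equation*}
   for $w\in W$, and it exchanges every other column $c$ with $c+u$.
 \end{proof}

\subsection{The digits $0$ and $3$ in base four}

 The two families above contain only $O\bigl((\log x)^2\bigr)$ orders up to $x$. The next one contains at least a constant times $\sqrt x$.

 \begin{prop}\label{four_prop}
   If $n=\sum_{j\in I}3\cdot 4^j$ for a finite non-empty set $I$ of non-negative integers, then $L(K_{n,n})\leq 10$.
 \end{prop}

 \begin{proof}
   Let $k=\max I$. For $x=(x_0,\dots,x_k)\in\FF_4^{k+1}$ let $h(x)$ be the largest $j$ with $x_j\neq 0$, and put $h(0)=-1$. The set $X=\{x\mid h(x)\in I\}$ has $n$ elements and is stable under multiplication by $\omega$. For $r\in X$ we have
   \begin{equation*}
     N_r:=\{c\in X\mid r+c\notin X\}=\{r+z\mid z\notin X\text{ and }h(z)<h(r)\}.
   \end{equation*}
   Set $r\circ c=r+\omega(r+c)$ if $c\in N_r$, and $r\circ c=r+c$ otherwise. The row $r$ permutes both $N_r$ and $X\setminus N_r$. Since $r+\omega(r+c)=c+\omega^2(r+c)$, the columns are permutations too. Note that $\sigma_r^{-1}(t)$ is $r+\omega^2(r+t)$ if $t\in N_r$, and $r+t$ otherwise.

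   Let $r\neq r'$, and put $u=r+r'$ and $\rho=\sigma_{r'}^{-1}\sigma_r$. On a cycle which avoids $N_r\cup N_{r'}$, the map $\rho$ is the translation by $u$, so the cycle has length $2$. Exchanging $r$ and $r'$ inverts $\rho$. It is therefore enough to consider the cycle through a column $r+z\in N_r$.

   Suppose first that $u\in X$. Then $h(z)$ differs from $h(u)$ and from $h(r')$, and there are three cases.
   \begin{itemize}
     \item If $h(z)>h(u)$, then $\rho(r+z)=r+(z+\omega u)$. As $h(z+\omega u)=h(z)$, the same rule applies again and the cycle has length $2$.
     \item If $h(r')<h(z)<h(u)$, then $\rho(r+z)=r+(\omega z+r')$. The map $z\mapsto\omega z+r'$ has order $3$ and preserves the value $h(z)$, so the cycle has length $3$.
     \item If $h(z)$ is smaller than both $h(u)$ and $h(r')$, the cycle is $r+z\mapsto u+\omega z\mapsto r'+z\mapsto r+z$.
   \end{itemize}

   Suppose now that $u\notin X$, so that $h(u)<h(r)=h(r')$. If the coset $z+\FF_4u$ is disjoint from $X$, then $\rho$ acts on $r+z+\FF_4u$ as the translation by $\omega u$, and the cycle has length $2$. Otherwise the coset contains some $y\in X$. We have $h(y)\neq h(u)$, and $h(y)>h(u)$ would force $z\in X$. So $h(y)<h(u)$, and the other three elements of the coset lie outside $X$. The cycle through $r+z$ is then
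   \begin{equation*}
     r+y\ \mapsto\ r+y+u\ \mapsto\ r+y+\omega^2u\ \mapsto\ \omega y\ \mapsto\ r+y+\omega u\ \mapsto\ r+y,
   \end{equation*}
   which has length $5$.
 \end{proof}


\section{Examples}

\subsection{The squares of orders $5$ and $7$}

 Lemma~\ref{latin_lem} with $a\geq 1$ produces one square of each order from $3$ to $8$. Here are those for $(a,b)=(1,2)$ and $(a,b)=(2,1)$. The four subsquares lie on the diagonal, with $G_\infty$ last.
 \begin{equation*}
   \begin{array}{c|c|c|cc}
     1&4&5&3&2\\ \hline
     5&2&4&1&3\\ \hline
     4&5&3&2&1\\ \hline
     2&3&1&4&5\\
     3&1&2&5&4
   \end{array}
   \qquad\qquad
   \begin{array}{cc|cc|cc|c}
     1&2&6&7&3&4&5\\
     2&1&7&5&4&3&6\\ \hline
     5&6&3&4&2&7&1\\
     6&5&4&3&7&1&2\\ \hline
     4&7&1&2&5&6&3\\
     7&3&2&1&6&5&4\\ \hline
     3&4&5&6&1&2&7
   \end{array}
 \end{equation*}
 In any Latin square of order $5$, two of the rows are permutations of the same sign. Their quotient is an even permutation of five points without a fixed point, so it is a $5$-cycle. Hence $L(K_{5,5})=10$, and Theorem~\ref{main_thm} gives
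 \begin{equation*}
   10\leq\max_{n\geq 1}L(K_{n,n})\leq 36.
 \end{equation*}

\subsection{Orders up to $100$}

 The table lists the orders $n\leq 100$, other than powers of $2$ and $3$, that are covered by Section~\ref{short_sec} or Corollary~\ref{digits_cor}. Each appears with the best bound these results give.
 \begin{center}
   \begin{tabular}{cll}
     Bound on $L(K_{n,n})$ & Orders $n$ & Source\\
     \hline\\[-2ex]
     $6$  & $6,\,10,\,12,\,18,\,28,\,30,\,36,\,54,\,82,\,84,\,90$ & Proposition~\ref{three_prop}\\
     $6$  & $7,\,15,\,24,\,31,\,48,\,56,\,60,\,63,\,96$ & Proposition~\ref{two_prop}\\
     $10$ & $51$ & Proposition~\ref{four_prop}\\
     $18$ & $13,\,37,\,39,\,40,\,85,\,91,\,93,\,94$ & Corollary~\ref{digits_cor}
   \end{tabular}
 \end{center}

\end{document}
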